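\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Res}{Res}

\title{Counting Square Discriminants with the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hulse, K\i ral, Kuan and Lim found an asymptotic formula, with square-root error term, for a smoothed count of the integral binary quadratic forms of a fixed positive discriminant. We give a short proof, with explicit constants. It rests on a differential equation for one Dirichlet series on the modular surface, and needs no forms of half-integral weight and no spectral expansion.
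\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the integer solutions of $b^2-4ac=h$, where $h$ is a fixed positive integer. Let $\tau(n)$ be the number of integers $b$ with $b^2=n$. Then the sum
\[
S(X):=\sum_{a,c=1}^\infty \tau(4ac+h)\,e^{-(a+c)/X}
\]
is a smoothed count of the solutions with $a$ and $c$ positive and of size up to about $X$. We give a new proof of the main theorem of Hulse, K\i ral, Kuan and Lim \cite[Theorem 1.1]{HKKL}, in the following form.

\begin{theorem}\label{main}
For $X\geq 2$,
\[
S(X)=C_1(h)X\log X+C_2(h)X+O_h\big(X^{\frac12}(\log X)^2\big),
\]
where $C_1(h)=3\tau(h)/\pi$ and $C_2(h)$ is the computable constant \eqref{C2}. Thus $C_1(h)\neq0$ exactly when $h$ is a square. If $h\equiv0,1\pmod 4$ is not a square, then $C_2(h)>0$.
\end{theorem}

\begin{remark}
The error term in \cite{HKKL} is $O(X^{1/2+\vep})$. The congruence condition in the last assertion is not written there, but it is necessary, since $S(X)=0$ when $h\equiv2,3\pmod4$. That paper also sketches estimates for sharply truncated sums, which we do not treat.
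\end{remark}

The original proof studies a shifted convolution of a theta function and an Eisenstein series. It uses the spectral expansion of a truncated Poincar\'e series of half-integral weight, two limits in auxiliary parameters, uniform estimates for Whittaker integrals, the Kuznetsov formula and the Shimura correspondence.

There is also a geometric approach. Oh and Shah \cite{OS} obtained the leading term for square $h$ by ergodic theory, and Kelmer and Kontorovich refined this as follows.

\begin{theorem}[Kelmer--Kontorovich \cite{KK1,KK2}]
If $h$ is a positive square, then for some $\delta>0$ and an explicit constant $C(h)$,
\begin{multline*}
\#\{(a,b,c)\in\Z^3: b^2-4ac=h,\ 2a^2+b^2+2c^2\leq X^2\}\\
=\tfrac{\sqrt{72}}{\pi}X\log X+C(h)X+O_h(X^{1-\delta}).
\end{multline*}
\end{theorem}

Their estimates are uniform in $h$, which ours are not. Their smoothed count, however, has error $O(X^{3/4+\vep})$ even under the Ramanujan conjecture, so it does not give Theorem \ref{main}. The complementary range, where $|a+c|$ is smaller than $\sqrt h$, has recently been treated by Baier \cite{Baier} with spectral expansions.

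We work with the series
\begin{equation}\label{Zdef}
Z(z,s):=\sum_{(a,b,c)\in\cQ}\frac{y^s}{|az^2+bz+c|^s},\qquad z=x+iy\in\H,
\end{equation}
where $\cQ=\{(a,b,c)\in\Z^3:b^2-4ac=h\}$. It is a sum of scalar analogues of the hyperbolic Eisenstein series of Kudla and Millson \cite{KM}. Its terms at $z=i$ are $((a+c)^2+h)^{-s/2}$, so the theorem reduces to continuing $Z(i,s)$ to $\Re s>\frac12$ with polynomial growth.

The Laplacian relates $Z(z,s)$ to $Z(z,s+2)$, and one would like to solve this relation with the resolvent. This device is Selberg's \cite{Selberg}. Risager \cite{Risager} applied it to hyperbolic Eisenstein series on compact surfaces, and Jorgenson, Kramer and von Pippich \cite{JKP} continued the series of a closed geodesic on any surface of finite volume. For non-square $h$ our argument is an instance of this known method. For square $h$ the series is not square-integrable. Its continuation in that case was obtained by von Pippich, Schwagenscheidt and V\"olz \cite{PSV}, through a regularized theta lift of a Poincar\'e series of weight $\frac12$.

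Our observation is that the square case needs only one extra step. In the cusp $Z(z,s)$ grows like $\kappa(s)y$, with an exponent that does not depend on $s$. We remove this growth by subtracting $\kappa(s)$ times the Kronecker limit function. Subtracting an Eisenstein-type term to reach $L^2$ is a familiar idea, used in \cite{HKKL}, and this particular function appears in the secondary term of \cite{KK1}. What makes the proof short is that $\kappa(s)$ obeys a recurrence matching that of $Z(z,s)$, so the subtraction changes the differential equation only by a constant. That constant produces the term $X\log X$.

Sections \ref{auto}--\ref{mellin} prove Theorem \ref{main}. Section \ref{constants}, which the proof does not need, puts $C_2(h)$ in closed form. The appendix states two general facts about the Laplacian and proves the classical spectral gap that we use. Throughout, $\sigma=\Re s$, and implied constants may depend on $h$.

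\section{The Automorphic Function $F(z,s)$}\label{auto}

Let $\Delta=y^2(\partial_x^2+\partial_y^2)$, and let $\cF=\{z\in\H:|x|\leq\frac12,\ |z|\geq1\}$. We write $L^2$ for the space of $\SL(2,\Z)$-invariant functions that are square-integrable on $\cF$ with respect to $dx\,dy/y^2$. The domain of the Laplacian is $\cD=\{\phi\in L^2:\Delta\phi\in L^2\}$, where derivatives are taken in the sense of distributions on $\H$.

Given $(a,b,c)\in\cQ$, put $q=ax^2+bx+c$ and $u=ay+q/y$. Since $(q')^2=4aq+h$, we have $\Delta u=2u$ and
\[
\frac{|az^2+bz+c|^2}{y^2}=(q')^2+\Big(ay-\frac qy\Big)^2=y^2(u_x^2+u_y^2)=u^2+h .
\]
So the corresponding term of \eqref{Zdef} is $f_s(u)$, where $f_s(u):=(u^2+h)^{-s/2}$. By the chain rule,
\begin{equation}\label{ode}
\Delta f_s(u)=\frac{d}{du}\big((u^2+h)f_s'(u)\big)=s(s-1)f_s(u)-hs^2f_{s+2}(u).
\end{equation}
For $\sigma>1$ define
\begin{equation}\label{kappa}
\kappa(s):=\tau(h)\int_\R f_s(u)\,du=\tau(h)\sqrt\pi\,h^{\frac{1-s}2}\frac{\Gamma(\frac{s-1}2)}{\Gamma(\frac s2)} .
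\end{equation}
The middle expression in \eqref{ode} has integral zero over $\R$, and therefore
\begin{equation}\label{rec}
s(s-1)\kappa(s)=hs^2\kappa(s+2).
\end{equation}

\begin{prop}\label{growth}
The series $Z(z,s)$ converges absolutely and locally uniformly for $z\in\H$ and $\sigma>2$, and is $\SL(2,\Z)$-invariant in $z$. For any $y_0>0$,
\[
Z(z,s)=\kappa(s)y+O(|s|),
\]
uniformly for $y\geq y_0$ and for $\sigma$ in a compact subset of $(2,\infty)$.
\end{prop}

\begin{proof}
If $a=0$, then $b$ takes $\tau(h)$ values and $c$ is free. For each such $b$, the sum $\sum_cf_s((bx+c)/y)$ differs from $y\int_\R f_s$ by at most the total variation $\int_\R|f_s'|\ll|s|$.

If $a\neq0$, then $a$ and $b$ determine $c$. Each root $\alpha$ of $az^2+bz+c$ is real and lies within $\sqrt h/2$ of $-b/2a$. As $|z-\alpha|\geq y_0$, this gives $|z-\alpha|\gg|z+b/2a|$. Comparing the sum over $b$ with an integral, we bound the terms with $a\ne0$ by
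\[
\ll\sum_{a\neq0}\frac{y^\sigma}{|a|^\sigma}\sum_{b\in\Z}\Big|z+\frac b{2a}\Big|^{-2\sigma}
\ll y^{1-\sigma}\sum_{a\neq0}|a|^{1-\sigma}\ll1 .
\]
The same majorants give locally uniform convergence. Finally, $z\mapsto z+1$ and $z\mapsto-1/z$ permute the terms, replacing $(a,b,c)$ by $(a,b+2a,a+b+c)$ and by $(c,-b,a)$.
\end{proof}

Let $\eta(z)=e^{\pi iz/12}\prod_{n\geq1}(1-e^{2\pi inz})$ be Dedekind's function. Since $y|\eta(z)|^4$ is $\SL(2,\Z)$-invariant, so is the Kronecker limit function
\begin{equation}\label{K}
K(z):=-\frac3\pi\log\big(y|\eta(z)|^4\big)=y-\frac3\pi\log y-\frac{12}\pi\sum_{n\geq1}\log|1-e^{2\pi inz}| .
\end{equation}
The last sum is harmonic and is bounded on $\cF$. In particular $\Delta K=3/\pi$. We set
\[
F(z,s):=Z(z,s)-\kappa(s)K(z),
\]
and write $F(s)$ for the function $F(\cdot,s)$.

\begin{prop}\label{Fprop}
The map $s\mapsto F(s)\in L^2$ is holomorphic for $\sigma>2$, and $\|F(s)\|\ll|s|$ for $\frac52\leq\sigma\leq5$. For $\sigma>2$ we have $F(s)\in\cD$ and
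\begin{equation}\label{key}
\big(s(s-1)-\Delta\big)F(s)=hs^2F(s+2)+\frac3\pi\kappa(s).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{growth}, \eqref{K} and the bound $|\kappa(s)|\leq\kappa(\sigma)$, we have $F(z,s)\ll|s|+|\log y|$ on $\cF$. This majorant is square-integrable, which gives the first two assertions. Summing \eqref{ode} over $\cQ$, and using \eqref{rec}, we get
\begin{align*}
\big(s(s-1)-\Delta\big)Z(z,s)&=hs^2Z(z,s+2),\\
\big(s(s-1)-\Delta\big)\kappa(s)K(z)&=hs^2\kappa(s+2)K(z)-\tfrac3\pi\kappa(s).
\end{align*}
The difference of these equations is \eqref{key}, which also shows that $\Delta F(s)\in L^2$.
\end{proof}

\section{The Dirichlet Series}\label{dirichlet}

We now continue $Z(i,s)$ by solving \eqref{key}. The area of $\cF$ is $\pi/3$, so the mean value of $F(s)$ is
\[
m(s):=\frac3\pi\int_\cF F(z,s)\,\frac{dx\,dy}{y^2}.
\]
With $G(z,s):=F(z,s)-m(s)$ we have
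\begin{equation}\label{split}
Z(z,s)=\kappa(s)K(z)+m(s)+G(z,s).
\end{equation}

\begin{prop}\label{cont}
The function $Z(i,s)$ continues to $\sigma>\frac12$, where it is holomorphic except possibly at $s=1$. Near that point,
\[
Z(i,s)=\frac{A}{(s-1)^2}+\frac{B}{s-1}+O(1),
\]
with
\[
A=\frac{6\tau(h)}\pi,\qquad B=h\,m(3)+\tau(h)\Big(2K(i)+\frac3\pi\Big(\log\frac4h-2\Big)\Big).
\]
For $\frac12<\sigma\leq3$ and $|s-1|\geq\frac14$ we have $Z(i,s)\ll|s|^5(\sigma-\frac12)^{-2}$.
\end{prop}

\begin{proof}
By self-adjointness, $\langle\Delta F(s),1\rangle=\langle F(s),\Delta1\rangle=0$. So for $\sigma>2$, equation \eqref{key} splits into its mean value and the remainder:
\begin{gather}
m(s)=\frac{hs}{s-1}\,m(s+2)+\frac{3\kappa(s)}{\pi s(s-1)},\label{meq}\\
\big(s(s-1)-\Delta\big)G(s)=hs^2G(s+2).\label{Geq}
\end{gather}
Equations \eqref{rec} and \eqref{meq} continue $\kappa(s)$ and $m(s)$ to $\sigma>\frac12$, with no pole except possibly at $s=1$. They also show that both functions are $O(|s|)$ in the stated region.

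On the orthogonal complement of the constants, the spectrum of $-\Delta$ consists of numbers $\frac14+r^2$ with $r$ real, by Proposition \ref{gap}. For such $r$,
\[
\big|s(s-1)+\tfrac14+r^2\big|=\big|s-\tfrac12+ir\big|\,\big|s-\tfrac12-ir\big|\geq(\sigma-\tfrac12)^2 .
\]
Hence, on that subspace, the resolvent $R(s)=(s(s-1)-\Delta)^{-1}$ is holomorphic for $\sigma>\frac12$ and has norm at most $(\sigma-\frac12)^{-2}$. By \eqref{Geq},
\[
G(s)=hs^2R(s)G(s+2),\qquad \Delta G(s)=s(s-1)G(s)-hs^2G(s+2).
\]
The first formula continues $G(s)$ to $\sigma>\frac12$ with values in $\cD$, and the second remains valid there. Thus $G(s)$ and $\Delta G(s)$ are holomorphic $L^2$-valued functions in this half-plane. By Proposition \ref{Fprop},
\[
\|G(s)\|+\|\Delta G(s)\|\ll|s|^5(\sigma-\tfrac12)^{-2}\qquad(\tfrac12<\sigma\leq3).
\]
It follows from \eqref{sobolev} that $G(z,s)$ is holomorphic in $s$ and satisfies the same bound, locally uniformly in $z$.

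It remains to read off the polar part from \eqref{split} and \eqref{meq}, using the expansion $\kappa(s)=\tau(h)\big(\frac2{s-1}+\log\frac4h+O(s-1)\big)$, which follows from \eqref{kappa}.
\end{proof}

\section{The inverse Mellin integral}\label{mellin}

\begin{proof}[Proof of Theorem \ref{main}]
We have $u=a+c$ at $z=i$, so Mellin inversion gives
\[
T(X):=\sum_{(a,b,c)\in\cQ}e^{-\sqrt{(a+c)^2+h}/X}=\frac1{2\pi i}\int_{(3)}Z(i,s)\Gamma(s)X^s\,ds .
\]
Move the line of integration to $\sigma=\frac12+\frac1{10\log X}$. Proposition \ref{cont} and the exponential decay of $\Gamma(s)$ justify the shift and give
\begin{equation}\label{T}
T(X)=AX\log X+(B-\gamma A)X+O\big(X^{\frac12}(\log X)^2\big),
\end{equation}
where $\gamma=-\Gamma'(1)$ is Euler's constant. Since $0\leq\sqrt{u^2+h}-|u|\leq\sqrt h$,
\[
\sum_{(a,b,c)\in\cQ}e^{-|a+c|/X}=T(X)\big(1+O(X^{-1})\big)=T(X)+O(\log X).
\]
On the left, the triples with $ac>0$ contribute $2S(X)$. Those with $ac<0$ satisfy $b^2+4|ac|=h$, so there are finitely many. Those with $ac=0$ contribute
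\[
\tau(h)\Big(1+4\sum_{n\geq1}e^{-n/X}\Big)=4\tau(h)X+O(1).
\]
Therefore $S(X)=\frac12T(X)-2\tau(h)X+O(\log X)$. By \eqref{T}, the asymptotic formula holds with $C_1(h)=A/2=3\tau(h)/\pi$ and
\begin{equation}\label{C2}
C_2(h)=\frac h2\,m(3)+\tau(h)\Big(K(i)-2+\frac3{2\pi}\Big(\log\frac4h-2-2\gamma\Big)\Big).
\end{equation}
This constant is computable, because $m(3)$ is the integral of an explicit series and all the estimates of Section \ref{auto} are effective.

Suppose finally that $h\equiv0,1\pmod4$ is not a square. Then $\tau(h)=0$, so $C_2(h)$ is $h/2$ times the mean value of $Z(z,3)$. This is a series of positive terms, and it is nonempty because $(1,h,(h^2-h)/4)\in\cQ$. Hence $C_2(h)>0$.
\end{proof}

\section{The constants in closed form}\label{constants}

Let $h\equiv0,1\pmod4$, and write $h=Dk^2$ with $k\geq1$ and $D$ equal to $1$ or to a fundamental discriminant. Let $\chi_D$ be the Kronecker symbol, and let $\rho(a)$ count the classes $b\bmod 2a$ with $b^2\equiv h\pmod{4a}$. We use the identity \cite[Proposition 3]{Zagier}
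\begin{equation}\label{zagier}
\sum_{a\geq1}\frac{\rho(a)}{a^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\chi_D)P(s),\qquad
P(s):=\sum_{d\mid k}\frac{\mu(d)\chi_D(d)}{d^s}\sum_{n\mid k/d}n^{1-2s}.
\end{equation}

\begin{prop}
If $D>1$, then $C_2(h)=\frac6\pi L(1,\chi_D)P(1)$. If $h=k^2$, then
\[
C_2(h)=\frac6\pi\Big(\gamma-2\frac{\zeta'(2)}{\zeta(2)}-\log\big(4\eta(i)^4\big)-\sum_{d\mid k}\frac{\Lambda(d)}d\Big)-4 .
\]
\end{prop}

\begin{proof}
For $\sigma>2$, integrate \eqref{split} over $z=x+i$, $0\leq x\leq1$. The integral of $K$ is $1$ by \eqref{K}. The terms of $Z$ with $a=0$ contribute $\kappa(s)$. Unfolding the others over $b\bmod 2a$, we get
\[
m(s)+\int_0^1G(x+i,s)\,dx=2\sum_{a\geq1}\frac{\rho(a)}{a^s}\int_\R\Big|(x+i)^2-\frac h{4a^2}\Big|^{-s}dx .
\]
The last integral is holomorphic for $\sigma>\frac12$, where it equals $\sqrt\pi\,\Gamma(s-\frac12)/\Gamma(s)+O(a^{-2})$ locally uniformly in $s$. As $\rho(a)\leq2a$, the error terms sum to a function holomorphic in that half-plane. So \eqref{zagier} gives the polar part of $m(s)$ at $s=1$, and the residue computation of Section \ref{mellin} becomes
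\begin{multline*}
C_1(h)X\log X+C_2(h)X\\
=\tau(h)\big(K(i)-2\big)X+\Res_{s=1}\ \sqrt\pi\,\Gamma(s-\tfrac12)\frac{\zeta(s)}{\zeta(2s)}L(s,\chi_D)P(s)X^s .
\end{multline*}
For $D>1$ the pole is simple and the claim follows. For $D=1$ we have $L(s,\chi_D)=\zeta(s)$ and
\[
P(s)=\prod_{p^j\| k}\Big(1+(p^{1-2s}-p^{-s})\sum_{n=0}^{j-1}p^{n(1-2s)}\Big).
\]
Hence $P(1)=1$ and $P'(1)=-\sum_{d\mid k}\Lambda(d)/d$. Together with $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-\log4$, this gives the second formula.
\end{proof}

The terms of the second formula agree with those found for the sharp count in \cite{KK2}.

\appendix
\section{}

We use two standard facts, neither of which is special to the modular group.

First, $\Delta$ is self-adjoint on $\cD$, and the smooth invariant functions with compact support modulo $\SL(2,\Z)$ are dense in $\cD$ for the norm $\|\phi\|+\|\Delta\phi\|$. This is the essential self-adjointness of the Laplacian on a complete manifold \cite{Strichartz}, applied to $\Gamma(2)\backslash\H$ and averaged over the finite covering group.

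Second, by interior elliptic regularity and the Sobolev embedding in dimension two, every $\phi\in\cD$ is continuous and satisfies
\begin{equation}\label{sobolev}
|\phi(z)|\ll\|\phi\|+\|\Delta\phi\|,
\end{equation}
uniformly for $z$ in a compact subset of $\H$.

The following spectral gap is classical (see \cite[Chapter 11]{Iwaniec}). We include a direct proof, based on the usual substitution for Hardy's inequality.

\begin{prop}\label{gap}
If $\phi\in\cD$ and $\langle\phi,1\rangle=0$, then $\langle-\Delta\phi,\phi\rangle\geq\frac14\|\phi\|^2$.
\end{prop}

\begin{proof}
The distance $\|\phi-\beta\|$ to a constant $\beta$ is least when $\beta$ is the mean of $\phi$. So by density and Green's formula, it suffices to show that for each real smooth invariant $\phi$ vanishing high in the cusp, there is a constant $\beta$ with
\[
J:=\int_\cF\Big(|\nabla\phi|^2-\frac{(\phi-\beta)^2}{4y^2}\Big)dx\,dy\geq0 .
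\]
Here $\nabla$ is the Euclidean gradient. Put $g=(\phi-\beta)/\sqrt y$, and for $|x|\leq\frac12$ and $t\geq0$ put $w(x,t)=g(x+i\sqrt{1-x^2}+it)$. Choose $\beta$ so that $\int w(x,0)\,dx=0$. The integrand of $J$ equals $y|\nabla g|^2+\frac12\partial_y(g^2)$, and $g\to0$ in the cusp, so
\[
J=\int_\cF y|\nabla g|^2\,dx\,dy-\frac12\int_{-1/2}^{1/2}w(x,0)^2\,dx .
\]
Since $w(-\frac12,t)=w(\frac12,t)$, we may write $w=\sum_nw_n(t)e^{2\pi inx}$. Then $w_0(0)=0$, and for $n\neq0$,
\[
|w_n(0)|^2\leq2\int_0^\infty|w_nw_n'|\,dt\leq\frac1{2\pi}\int_0^\infty\big(4\pi^2n^2|w_n|^2+|w_n'|^2\big)\,dt .
\]
The lower boundary of $\cF$ has slope at most $1/\sqrt3$ in absolute value, and $y\geq\sqrt3/2$ on $\cF$. Hence $w_x^2+w_t^2\leq2|\nabla g|^2\leq\pi y|\nabla g|^2$. Summing over $n$, we obtain
\[
\int_{-1/2}^{1/2}w(x,0)^2\,dx\leq\frac1{2\pi}\iint(w_x^2+w_t^2)\,dx\,dt\leq\frac12\int_\cF y|\nabla g|^2\,dx\,dy ,
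\]
and so $J\geq0$.
\end{proof}

\end{document}
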